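# A short proof of the Garroni–Leoni–Ponsiglione theorem on the homogenization of edge dislocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garroni, Leoni and Ponsiglione derived strain-gradient plasticity as the Γ-limit of the elastic energy of about $|\log\varepsilon|$ edge dislocations. We give a short proof of their theorem, including compactness, on Lipschitz domains and for arbitrary anisotropic elasticity. The recovery sequence is one explicit formula with independent random Burgers vectors: its mean produces the elastic energy and its variance the plastic energy. The Korn inequality for incompatible fields needed for compactness is proved directly on the domain, without quoting a Bourgain–Brezis estimate. Only textbook results are used.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with Lipschitz boundary. Let $\mathbb S$ be the lattice generated by the Burgers vectors, a discrete subgroup spanning $\mathbb R^2$. Write $F^{\rm sym}$ and $F^{\rm skew}$ for the symmetric and skew parts of a matrix, and let
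$$W(F)=\tfrac12\mathbb CF:F,\qquad c|F^{\rm sym}|^2\le W(F)\le C|F^{\rm sym}|^2 .$$
We may take $\mathbb C$ self-adjoint. It then vanishes on skew matrices and has symmetric values. The curl acts on rows: $(\operatorname{Curl}\beta)_i=\partial_1\beta_{i2}-\partial_2\beta_{i1}$.

Put $L=|\log\varepsilon|$, and let $\rho=\rho_\varepsilon$ satisfy, as $\varepsilon\to0$,
$$\rho/\varepsilon^s\to\infty\quad\text{for all }s\in(0,1),\qquad L\rho^2\to0 .$$
In particular $\log(\rho/\varepsilon)=(1-o(1))L$. A pair $(\mu,\beta)$ is *admissible* if:

- $\mu=\sum_{i=1}^M\xi_i\delta_{x_i}$ with $M\ge0$ and $\xi_i\in\mathbb S\setminus\{0\}$, and the balls $B_\rho(x_i)$ are disjoint and contained in $\Omega$;
- $\beta\in L^2(\Omega;\mathbb R^{2\times2})$ vanishes on the cores $B_\varepsilon(x_i)$, is curl-free in $\Omega_\varepsilon=\Omega\setminus\bigcup_i\overline B_\varepsilon(x_i)$, and has circulation $\xi_i$ around $\partial B_\varepsilon(x_i)$;
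- $\int_\Omega\beta^{\rm skew}=0$.

Set $\mathcal F_\varepsilon(\mu,\beta)=L^{-2}\int_\Omega W(\beta)$ for admissible pairs, and $\mathcal F_\varepsilon=\infty$ otherwise.

The self-energy and its relaxation are
$$\psi(\xi)=\lim_{\varepsilon\to0}\frac1L\inf\Big\{\int_{B_1\setminus B_\varepsilon}W(\beta):\ \operatorname{Curl}\beta=0,\ \beta\text{ has circulation }\xi\Big\},\tag{1}$$
$$\varphi(\xi)=\inf\Big\{\sum_{k=1}^n\lambda_k\psi(\eta_k):\ \sum_{k=1}^n\lambda_k\eta_k=\xi,\ n\in\mathbb N,\ \lambda_k\ge0,\ \eta_k\in\mathbb S\Big\}.\tag{2}$$
The existence of the limit (1) is part of Lemma 1. By its definition, $\varphi$ is convex and positively $1$-homogeneous, $0\le\varphi(\xi)\le C|\xi|$, and $\varphi\le\psi$ on $\mathbb S$. For a finite $\mathbb R^2$-valued measure $\mu$ on $\Omega$ and $\beta\in L^2$, put
$$\Phi(\mu)=\int_\Omega\varphi\Big(\frac{d\mu}{d|\mu|}\Big)d|\mu|,\qquad
\mathcal F(\mu,\beta)=\begin{cases}\int_\Omega W(\beta)+\Phi(\mu)&\text{if }\operatorname{Curl}\beta=\mu,\ \int_\Omega\beta^{\rm skew}=0,\\ \infty&\text{otherwise.}\end{cases}$$
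We write $(\mu_\varepsilon,\beta_\varepsilon)\to(\mu,\beta)$ if $\mu_\varepsilon/L\overset*\rightharpoonup\mu$ as measures on $\Omega$ and $\beta_\varepsilon/L\rightharpoonup\beta$ in $L^2(\Omega)$.

**Theorem** (Garroni–Leoni–Ponsiglione [GLP, §6]).

(i) *If $\mathcal F_\varepsilon(\mu_\varepsilon,\beta_\varepsilon)$ is bounded along a sequence $\varepsilon\to0$, then a subsequence converges to a pair $(\mu,\beta)$ with $\mu=\operatorname{Curl}\beta\in H^{-1}(\Omega;\mathbb R^2)$.*

(ii) *If $(\mu_\varepsilon,\beta_\varepsilon)\to(\mu,\beta)$, then $\liminf\mathcal F_\varepsilon(\mu_\varepsilon,\beta_\varepsilon)\ge\mathcal F(\mu,\beta)$.*

(iii) *If $\mathcal F(\mu,\beta)<\infty$, there are $(\mu_\varepsilon,\beta_\varepsilon)\to(\mu,\beta)$ with $\limsup\mathcal F_\varepsilon(\mu_\varepsilon,\beta_\varepsilon)\le\mathcal F(\mu,\beta)$.*

This is the main theorem of [GLP], with three tacit conventions made explicit. Connectedness of $\Omega$ is used there in Korn's inequality, and discreteness of $\mathbb S$ in the mass bound. The normalization $\int\beta^{\rm skew}=0$, which [GLP] imposes on admissible strains, passes to weak limits and so must appear in $\mathcal F$.

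One may instead drop the normalization from both functionals. Then (ii) and (iii) still hold, and (i) holds modulo constant skew matrices. Indeed, adding such a matrix on $\Omega_\varepsilon$ changes neither the energy nor the curl conditions.

### 1.2. Previous proofs, and what is new

The proof in [GLP] has three substantial parts.

- **The cell problem.** Interpolation and Green's function estimates show that boundary values can be prescribed in (1) at bounded cost.
- **A Korn inequality for incompatible fields.** It is deduced from the $L^1$ estimates of Bourgain–Brezis [BB2] and Brezis–Van Schaftingen [BV].
- **The recovery sequence.** For constant densities, cell minimizers are glued into periodic arrays and corrected using two auxiliary diffuse measures. Piecewise constant densities require a second gluing, with $H^{-1/2}$ control of traces. A density argument concludes.

The theorem has since been extended to nonlinear energies [MSZ, Gi2], to dislocations that are not well separated [Gi1], and to other regimes and models [FPP, KM, ACFS]. Some ingredients also have simpler treatments. Conti and Garroni [CG] give a short derivation of the Korn inequality on Lipschitz domains, taking the Bourgain–Brezis estimate as input. That estimate has elementary proofs on the two-dimensional torus and in the whole plane [BB1, Mi, DR]. Conti, Garroni and Ortiz [CGO] characterize $\psi$ by a one-dimensional minimum problem.

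The statement proved here is not new. To my knowledge, the following two arguments are.

1. **A random recovery sequence (§5).** We read the weights $\lambda_k$ in (2) as probabilities and superpose whole-plane dislocation fields. The curl constraint holds exactly, and independence cancels the cross terms between fluctuations. Nonconstant densities and all Burgers vectors are handled at once. This removes both gluings, their correctors, the diffuse measures, and the cell problem with boundary values. The device adapts randomized rounding [RT] and Maurey's empirical method [Pi].

2. **A direct proof of the Korn inequality on $\Omega$ (§3).** We truncate the Cauchy kernel at the distance to the boundary, in such a way that it is orthogonal to all harmonic functions. Pythagoras' theorem then separates the singular part of the rotation from a holomorphic remainder. The inequality on $\Omega$ is thus obtained without passing through a model domain. The use of $\operatorname{Re}\int f^2$ to compare $\operatorname{Re}f$ with $\operatorname{Im}f$ is the known planar cancellation, in the form used by Da Lio and Rivière [DR].

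Section 2 starts from the minimum problem of [CGO]. The filling of the cores and the splitting of the energy in §4 follow [GLP]. Everything needed from these sources is proved below.

### 1.3. Tools

Write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $d(x)=\operatorname{dist}(x,\partial\Omega)$. We give $H^{-1}=H^{-1}(\Omega)$ the norm dual to $\|\nabla v\|$. Thus every $T\in H^{-1}$ equals $\Delta v$ for some $v\in H^1_0(\Omega)$ with $\|\nabla v\|=\|T\|_{H^{-1}}$.

Besides the Sobolev trace, extension and embedding theorems, we use the following classical facts.

- *Nečas' inequality* [BF]: $\min_{c\in\mathbb R}\|v-c\|\le C\|\nabla v\|_{H^{-1}}$ for $v\in L^2(\Omega)$.
- *Hardy's inequality* [BF]: $\|v/d\|\le C\|\nabla v\|$ for $v\in H^1_0(\Omega)$.
- *Korn's inequality* on $B_2\setminus\overline B_1$: every $u\in H^1$ is within $H^1$-distance $C\|(\nabla u)^{\rm sym}\|_{L^2}$ of a rigid motion $a+Ax$, with $A$ skew.
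- $\Phi$ is weakly-$*$ lower semicontinuous [AFP, Theorem 2.38].

We also use this consequence of Hölder's inequality, for $1<p<\infty$:
$$v_n\rightharpoonup v\text{ in }L^p\ \text{ and }\ |E_n|\to0\quad\Longrightarrow\quad 1_{\Omega\setminus E_n}v_n\rightharpoonup v\text{ in }L^p.\tag{3}$$

## 2. One dislocation

**Lemma 1.** *The limit (1) exists and is a positive definite quadratic form. There are linear maps $K(x):\mathbb R^2\to\mathbb R^{2\times2}$, smooth and $(-1)$-homogeneous in $x\neq0$, such that*
$$\operatorname{Curl}(K\xi)=\xi\delta_0,\qquad\int_{B_R\setminus B_r}W(K\xi)=\psi(\xi)\log\frac Rr.\tag{4}$$
*Moreover, let $R\ge2r$, and let $\beta\in L^2$ be curl-free with circulation $\xi$ in $U=B_R\setminus\overline B_r$. Then, with $C$ depending only on $W$:*

(a) $\int_UW(\beta)\ge\psi(\xi)\big(\log\frac Rr-C\big)$.

(b) *$\beta$ has an extension $\tilde\beta\in L^2(B_R)$ whose curl $m$ is smooth and supported in $\overline B_r$, with*
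$$\int m=\xi,\qquad\int|m|\le C|\xi|,\qquad\int_{B_r}W(\tilde\beta)\le C\int_UW(\beta)+C|\xi|^2 .$$

*Proof.* Use polar coordinates $(t,\theta)$, with radial and tangential unit vectors $\nu,\tau$. Consider the fields
$$\Gamma(\theta)=a\otimes\nu+f(\theta)\otimes\tau,\qquad a\in\mathbb R^2,\quad f\in L^2(S^1;\mathbb R^2).$$
Since $\Gamma^{\rm sym}\nu\cdot\nu=a\cdot\nu$ and $|(f\otimes\tau)^{\rm sym}|^2\ge|f|^2/2$, the quadratic form $\int W(\Gamma)\,d\theta$ is comparable to $|a|^2+\int|f|^2d\theta$. It therefore has a unique minimizer $\Gamma_\xi$ under the constraint $\int f\,d\theta=\xi$, and $\Gamma_\xi$ is linear in $\xi$. The minimum is a positive definite quadratic form in $\xi$. We call it $\psi(\xi)$; once (4) and (a) are proved, they show that it equals the limit (1).

With $\sigma=\mathbb C\Gamma_\xi$, the Euler–Lagrange equations are
$$\int\sigma\nu\,d\theta=0,\qquad\sigma\tau=\lambda\quad\text{for a constant }\lambda\in\mathbb R^2.\tag{5}$$
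The second is a positive definite linear system for $f(\theta)$ with smooth data, so $f$ is smooth. Put $K(x)\xi=\Gamma_\xi(\theta)/t$. The energy identity in (4) is then immediate.

Fix a smooth nondecreasing $\zeta$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. The polar formula for the curl gives
$$\operatorname{Curl}\big(\zeta(t/r)K\xi\big)=\frac{\zeta'(t/r)}{r}\,\frac{f(\theta)}t .\tag{6}$$
The right side is smooth, is supported in $\overline B_r$, and has integral $\xi$ and $L^1$ norm at most $C|\xi|$. Letting $r\to0$ completes the proof of (4).

(a) The field $\beta-K\xi$ is curl-free with zero circulation, so it equals $\nabla u$ for some $u\in H^1(U;\mathbb R^2)$. By (5),
$$\int_U\mathbb C(K\xi):\nabla u=\int_r^R\!\!\int\Big(\sigma\nu\cdot\partial_tu+\frac{\lambda\cdot\partial_\theta u}t\Big)d\theta\,dt=I(R)-I(r),$$
where $I(t)=\int\sigma\nu\cdot u(t,\theta)\,d\theta$.

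Adding a rigid motion to $u$ does not change $I(t)$. Indeed $\int\sigma\nu\,d\theta=0$, and by symmetry of $\sigma$ we have $\int\sigma\nu\cdot\tau\,d\theta=\int\lambda\cdot\nu\,d\theta=0$. Apply the Korn and trace inequalities on $B_{2r}\setminus\overline B_r$ and on $B_R\setminus\overline B_{R/2}$, where the constants are scale invariant. This gives $|I(r)|+|I(R)|\le C|\xi|X$, where $X^2=\int_UW(\nabla u)$. Hence
$$\int_UW(\beta)\ge\psi(\xi)\log\frac Rr-C|\xi|X+X^2\ge\psi(\xi)\log\frac Rr-C|\xi|^2 ,$$
and (a) follows because $\psi$ is positive definite.

(b) Subtract from $u$ the rigid motion given by Korn's inequality on $B_{2r}\setminus\overline B_r$, extend the result to $B_r$, and add the rigid motion back. We obtain $u\in H^1(B_R)$ with
$$\int_{B_r}W(\nabla u)\le C\int_{B_{2r}\setminus B_r}W(\nabla u)\le C\int_UW(\beta)+C|\xi|^2 .$$
Take $\tilde\beta=\nabla u+\zeta(t/r)K\xi$ and use (6). ∎

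## 3. Korn's inequality for incompatible fields

**Lemma 2.** *If $\beta\in L^2(\Omega;\mathbb R^{2\times2})$ and $\operatorname{Curl}\beta=m\in C_c^\infty(\Omega;\mathbb R^2)$, there is a constant skew matrix $A$ such that*
$$\|\beta-A\|\le C(\Omega)\,N,\qquad\text{where }N=\|\beta^{\rm sym}\|+\|m\|_{L^1}.$$

*Proof.* Identify $\mathbb R^2$ with the complex plane and let $D=\partial_1+i\partial_2$, so that $D\frac1{2\pi z}=\delta_0$. Write $\beta^{\rm skew}=\begin{pmatrix}0&\omega\\-\omega&0\end{pmatrix}$. Its curl is $\nabla\omega$, so
$$\|D\omega-m\|_{H^{-1}}=\|\operatorname{Curl}\beta^{\rm sym}\|_{H^{-1}}\le N.\tag{7}$$

Fix a real radial $w\in C_c^\infty(B_1)$ with $w=1$ near $0$ and $\int w=0$. For $a\in\Omega$ define
$$k_a(z)=\frac1{2\pi(z-a)}\,w\Big(\frac{z-a}{d(a)}\Big).$$
This kernel is supported in $B_{d(a)}(a)\subset\Omega$ and has three properties.

**(K1)** $\|Dk_a-\delta_a\|_{H^{-1}}\le C$.

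Indeed, $Dk_a-\delta_a$ is a function bounded by $Cd(a)^{-2}$ and supported in $B_{d(a)}(a)$, where $d\le2d(a)$. So $\|d\,(Dk_a-\delta_a)\|\le C$, and Hardy's inequality applies.

**(K2)** $\int k_au=0$ for every harmonic function $u$ on $\Omega$.

Expand $u$ in powers of $z-a$ and of $\overline{z-a}$. The mean of $u/(z-a)$ over the circle $|z-a|=t<d(a)$ is the coefficient of $z-a$, which does not depend on $t$. Now use that $w$ is radial and $\int w=0$.

**(K3)** $\big|\int k_ak_b\big|\le C$ for $a\ne b$. (There is no complex conjugate here.)

Assume $d(a)\le d(b)$. We have $\big|k_b-\frac1{2\pi(z-b)}\big|\le C/d(b)$ and $\|k_a\|_{L^1}\le Cd(a)$. So we may replace $k_b$ by $\frac1{2\pi(z-b)}$ with a bounded error. By the geometric series, the mean of $\frac1{(z-a)(z-b)}$ over $|z-a|=t$ is $-(a-b)^{-2}$ for $t<|a-b|$, and $0$ for $t>|a-b|$. The remaining integral is therefore at most $\|w\|_\infty/(4\pi)$ in modulus.

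Now put $f(z)=\int k_a(z)m(a)\,da$. The function $\int|k_a(z)||m(a)|\,da$ is bounded, so $f\in L^2(\Omega)$ and Fubini's theorem applies. By (K1)–(K3),
$$\|Df-m\|_{H^{-1}}\le CN,\qquad\int_\Omega fu=0\ \text{ for harmonic }u\in L^2(\Omega),\qquad\Big|\int_\Omega f^2\Big|\le CN^2.\tag{8}$$

By (7) and (8), $D(\omega-f)=\Delta v$ for a complex-valued $v\in H_0^1(\Omega)$ with $\|\nabla v\|\le CN$. Let $g=(\partial_1-i\partial_2)v$, so that $Dg=\Delta v$. Then
$$\omega=f+g+h,\qquad\|g\|\le CN,$$
where $h\in L^2(\Omega)$ satisfies $Dh=0$ and is therefore holomorphic.

Since $\omega$ is real, $\operatorname{Im}f+\operatorname{Im}h=-\operatorname{Im}g$. The two terms on the left are orthogonal, by (8) with $u=\operatorname{Im}h$. Hence
$$\|\operatorname{Im}f\|^2+\|\operatorname{Im}h\|^2=\|\operatorname{Im}g\|^2\le CN^2 .$$
The last estimate in (8) now gives
$$\|\operatorname{Re}f\|^2=\|\operatorname{Im}f\|^2+\operatorname{Re}\int_\Omega f^2\le CN^2 .$$
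Nečas' inequality and the Cauchy–Riemann equations give a constant $c$ with
$$\|\operatorname{Re}h-c\|\le C\|\nabla\operatorname{Im}h\|_{H^{-1}}\le C\|\operatorname{Im}h\|\le CN .$$
Since $\omega=\operatorname{Re}(f+g+h)$, we conclude that $\|\omega-c\|\le CN$. ∎

## 4. Compactness and the lower bound

*Proof of (i).* Let $\mathcal F_\varepsilon(\mu_\varepsilon,\beta_\varepsilon)\le C$, with $\mu_\varepsilon=\sum_{i=1}^M\xi_i\delta_{x_i}$, and put $H_\varepsilon=\bigcup_iB_\rho(x_i)$. Lemma 1(a), applied with radii $\varepsilon$ and $\rho$ around each $x_i$, gives
$$\int_{H_\varepsilon}W(\beta_\varepsilon)\ge(1-o(1))\,L\sum_i\psi(\xi_i).\tag{9}$$
Since $\psi(\xi)\ge c|\xi|^2$ and $|\xi_i|\ge c$, it follows that
$$M+\sum_i|\xi_i|+\sum_i|\xi_i|^2\le CL,\qquad|H_\varepsilon|\le CL\rho^2\to0.\tag{10}$$

Fill each core using Lemma 1(b). This gives a field $\tilde\beta_\varepsilon$, equal to $\beta_\varepsilon$ on $\Omega_\varepsilon$, with curl $m_\varepsilon\in C_c^\infty(\Omega)$ and
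$$\|\tilde\beta_\varepsilon^{\rm sym}\|+\|m_\varepsilon\|_{L^1}\le CL .$$
By Lemma 2, $\|\tilde\beta_\varepsilon-A_\varepsilon\|\le CL$ for a constant skew matrix $A_\varepsilon$. Since $\tilde\beta_\varepsilon^{\rm skew}$ has mean zero on $\Omega_\varepsilon$, we also have $|A_\varepsilon|\le CL$.

Along a subsequence, therefore, $\tilde\beta_\varepsilon/L\rightharpoonup\beta$ in $L^2$ and $\mu_\varepsilon/L\overset*\rightharpoonup\mu$. By (3), $\beta_\varepsilon/L\rightharpoonup\beta$ as well. For every $\eta\in C_c^\infty(\Omega)$, Lemma 1(b) and (10) give
$$\Big|\int\eta\,m_\varepsilon\,dx-\int\eta\,d\mu_\varepsilon\Big|\le C\varepsilon L\|\nabla\eta\|_\infty .$$
Dividing by $L$ and passing to the limit, we get $\mu=\operatorname{Curl}\beta\in H^{-1}$. ∎

*Proof of (ii).* We may pass to a subsequence that realizes the lower limit, and assume the energies are bounded. Then $\operatorname{Curl}\beta=\mu$ by (i), and $\int\beta^{\rm skew}=0$ by weak convergence. By (9) and the inequality $\psi\ge\varphi$ on $\mathbb S$,
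$$\mathcal F_\varepsilon(\mu_\varepsilon,\beta_\varepsilon)\ge\int_\Omega W\big(1_{\Omega\setminus H_\varepsilon}\beta_\varepsilon/L\big)+(1-o(1))\,\Phi(\mu_\varepsilon/L).$$
By (3) and (10), $1_{\Omega\setminus H_\varepsilon}\beta_\varepsilon/L\rightharpoonup\beta$ in $L^2$. Lower semicontinuity of the two terms gives (ii). ∎

Applying (i) to subsequences yields a convenient criterion:

**(★)** *If $\mathcal F_\varepsilon(\mu_\varepsilon,\beta_\varepsilon)$ is bounded and $\beta_\varepsilon/L\to\beta$ in distributions, then $(\mu_\varepsilon,\beta_\varepsilon)\to(\operatorname{Curl}\beta,\beta)$.*

## 5. The upper bound

Let $\mathcal F(\mu,\beta)<\infty$.

### 5.1. Smooth densities

Suppose first that $\mu=g\,dx$ with $g\in C_c^\infty(\Omega;\mathbb R^2)$. Constants may now depend on $g$.

**Random Burgers vectors.** Tile the plane by squares $Q$ of side $2\rho$ and centres $x_Q$, and keep those that meet $\operatorname{supp}g$. There are $O(\rho^{-2})$ of them, and for small $\varepsilon$ they lie in $\Omega$. Put $p_Q=L\int_Qg$. By (2), for each $Q$ we can write
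$$p_Q=\sum_k\lambda_k\eta_k,\qquad\sum_k\lambda_k\psi(\eta_k)\le\varphi(p_Q)+\rho^2,\qquad\lambda_k\ge0,\quad\eta_k\in\mathbb S\setminus\{0\}.$$
Since $\psi(\eta_k)\ge c$, we have $\sum_k\lambda_k\le CL\rho^2\le1$ for small $\varepsilon$.

Independently for each $Q$, let $\xi_Q$ equal $\eta_k$ with probability $\lambda_k$, and $0$ with the remaining probability. Jensen's inequality gives $\varphi(p_Q)\le L\int_Q\varphi(g)$, so
$$\mathbb E\,\xi_Q=p_Q,\qquad\sum_Q\mathbb E\,\psi(\xi_Q)\le L\,\Phi(\mu)+C.\tag{11}$$

With $K_\varepsilon=1_{\{|x|>\varepsilon\}}K$, define
$$\boxed{\ \mu_\varepsilon=\sum_Q\xi_Q\delta_{x_Q},\qquad\gamma_\varepsilon=\beta-K*g+\frac1L\sum_QK_\varepsilon(\cdot-x_Q)\,\xi_Q .\ }$$
By (4), $\beta-K*g$ is curl-free in all of $\Omega$. Hence $L\gamma_\varepsilon$ is curl-free outside the cores of $\mu_\varepsilon$ and has exactly the required circulations. Let $A_\varepsilon$ be the mean of $\gamma_\varepsilon^{\rm skew}$ over $\Omega_\varepsilon$, and put $\beta_\varepsilon=L\,1_{\Omega_\varepsilon}(\gamma_\varepsilon-A_\varepsilon)$. For every outcome, $(\mu_\varepsilon,\beta_\varepsilon)$ is admissible and
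$$\mathcal F_\varepsilon(\mu_\varepsilon,\beta_\varepsilon)\le\int_\Omega W(\gamma_\varepsilon).\tag{12}$$

**The mean.** By (11), $\mathbb E\gamma_\varepsilon-\beta=\sum_QR_Q$ is the error in a Riemann sum, with
$$R_Q(x)=\int_Q\big(K_\varepsilon(x-x_Q)-K(x-y)\big)g(y)\,dy .$$
Fix $x\in\Omega$ and distinguish far and near squares.

- If $|x-x_Q|\ge3\rho$, the bound $|\nabla K(z)|\le C|z|^{-2}$ gives $|R_Q(x)|\le C\rho^3|x-x_Q|^{-2}$. These terms sum to at most $C\rho|\log\rho|$.
- At most $16$ squares have $|x-x_Q|<3\rho$. For these, $|R_Q(x)|\le C\rho+C\rho^2|K_\varepsilon(x-x_Q)|$. Consequently $\int_{B_{3\rho}(x_Q)}|R_Q|^2\le CL\rho^4$ for each $Q$.

Summing the last bound over the $O(\rho^{-2})$ squares, we obtain
$$\|\mathbb E\gamma_\varepsilon-\beta\|^2\le C\rho^2|\log\rho|^2+CL\rho^2\to0.\tag{13}$$

**The variance.** Let $q$ be a nonnegative quadratic form, and let $Y=Y_0+\sum_QY_Q$ with $Y_0$ deterministic and the $Y_Q$ independent. Then
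$$\mathbb E\,q(Y)=q(\mathbb EY)+\sum_Q\big(\mathbb E\,q(Y_Q)-q(\mathbb EY_Q)\big)\le q(\mathbb EY)+\sum_Q\mathbb E\,q(Y_Q).\tag{14}$$

First take $q=\int_\Omega W$. By (4),
$$\int_\Omega W\big(K_\varepsilon(\cdot-x_Q)\xi\big)\le\psi(\xi)\log\frac{\operatorname{diam}\Omega}\varepsilon\le(L+C)\psi(\xi).$$
So (11), (13) and (14) give
$$\mathbb E\int_\Omega W(\gamma_\varepsilon)\le\int_\Omega W(\mathbb E\gamma_\varepsilon)+\frac{(L+C)(L\,\Phi(\mu)+C)}{L^2}=\mathcal F(\mu,\beta)+o(1).\tag{15}$$

Next take $q=\|\cdot\|_{H^{-1}}^2$. By the Sobolev embedding,
$$\|K_\varepsilon(\cdot-x_Q)\xi\|_{H^{-1}}\le C\|K_\varepsilon(\cdot-x_Q)\xi\|_{L^{3/2}(\Omega)}\le C|\xi|.\tag{16}$$
Since $|\xi|^2\le C\psi(\xi)$, the same three formulas give
$$\mathbb E\|\gamma_\varepsilon-\beta\|_{H^{-1}}^2\le\kappa_\varepsilon^2,\qquad\text{where }\kappa_\varepsilon^2:=C\|\mathbb E\gamma_\varepsilon-\beta\|^2+C/L\to0.\tag{17}$$

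**Choice of an outcome.** By (15) and (17), for each small $\varepsilon$ there is an outcome with
$$\int_\Omega W(\gamma_\varepsilon)+\kappa_\varepsilon^{-1}\|\gamma_\varepsilon-\beta\|_{H^{-1}}^2\le\mathcal F(\mu,\beta)+o(1).$$
Fix it. Then $\gamma_\varepsilon\to\beta$ in $H^{-1}$, and $\limsup\mathcal F_\varepsilon(\mu_\varepsilon,\beta_\varepsilon)\le\mathcal F(\mu,\beta)$ by (12).

By (10), $\sum_Q|\xi_Q|\le CL$. By (16), $\gamma_\varepsilon$ is then bounded in $L^{3/2}(\Omega)$, so it converges weakly to $\beta$ in that space. By (3), so does $1_{\Omega_\varepsilon}\gamma_\varepsilon$. Since $\int\beta^{\rm skew}=0$, it follows that $A_\varepsilon\to0$. Thus $\beta_\varepsilon/L\to\beta$ in distributions, and (★) proves (iii) in this case.

### 5.2. General densities

Choose $\chi_j\in C_c^\infty(\Omega;[0,1])$ with $\chi_j=1$ on $\{d\ge1/j\}$ and $|\nabla\chi_j|\le Cj$. Then $|\nabla\chi_j|\le C/d$. For $v\in C_c^\infty(\Omega;\mathbb R^2)$, Hardy's inequality gives
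$$|\langle(1-\chi_j)\mu,v\rangle|=|\langle\operatorname{Curl}\beta,(1-\chi_j)v\rangle|\le C\|\beta\|_{L^2(\{d<1/j\})}\|\nabla v\| .$$
So $\chi_j\mu\to\mu$ in $H^{-1}$. Mollifying $\chi_j\mu$ at a sufficiently small scale, we get $g_j\in C_c^\infty(\Omega;\mathbb R^2)$ with $g_j\to\mu$ in $H^{-1}$. By Jensen's inequality,
$$\Phi(g_j\,dx)\le\Phi(\chi_j\mu)\le\Phi(\mu).$$

Write $g_j-\mu=\Delta v_j$ with $v_j\in H_0^1(\Omega;\mathbb R^2)$. Put $\beta_j=\beta+\nabla^\perp v_j$, where $\nabla^\perp=(-\partial_2,\partial_1)$ acts on each component. Then $\operatorname{Curl}\beta_j=g_j$, $\int\beta_j=\int\beta$, and $\beta_j\to\beta$ in $L^2$. Hence
$$\limsup_j\mathcal F(g_j\,dx,\beta_j)\le\mathcal F(\mu,\beta).$$

For each $j$, §5.1 provides a recovery sequence $(\mu_{j,\varepsilon},\beta_{j,\varepsilon})$ for $(g_j\,dx,\beta_j)$. Since $L^2$ embeds compactly in $H^{-1}$, we have $\beta_{j,\varepsilon}/L\to\beta_j$ in $H^{-1}$. Letting $j=j(\varepsilon)\to\infty$ slowly enough gives admissible pairs with
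$$\beta_\varepsilon/L\to\beta\ \text{ in }H^{-1},\qquad\limsup\mathcal F_\varepsilon(\mu_\varepsilon,\beta_\varepsilon)\le\mathcal F(\mu,\beta).$$
By (★), $(\mu_\varepsilon,\beta_\varepsilon)\to(\mu,\beta)$. This proves (iii) and completes the proof of the theorem. ∎
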